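\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cbc}{\mathcal{CBC}}
\newcommand{\bc}{\mathit{bc}}
\newcommand{\db}{\mathit{db}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Eq}{=^{?}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Sel}{\mathrm{Sel}}

\begin{document}

\title[Protocol Insecurity modulo Cipher Block Chaining]
{Protocol Insecurity modulo Cipher Block Chaining:\\
Undecidability and an NP-complete Class}
\author{Claude}
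\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the detection of attacks on protocols that apply the Cipher Block
Chaining (CBC) mode to messages of arbitrary length. Messages are lists of
blocks, the mode is given by its recursive equations over XOR and a block
cipher, the intruder is active, and the number of sessions is bounded. We show
that this problem is undecidable, already for protocols that only decrypt,
return and compare what they receive. We then show that it is NP-complete for
\emph{wire protocols}, in which every ciphertext is computed with a fresh
initialization vector and is sent, and a decrypted payload is only forwarded or
re-encrypted. This class accommodates encrypt-then-MAC, and puts no restriction
on the use of XOR, of keys or of message headers. Undecidability returns if
decrypted payloads may be hashed, as in MAC-then-encrypt, and also if
initialization vectors are predictable. For arbitrary protocols with a bound on
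message length written in binary, the problem is NEXPTIME-complete.
\end{abstract}

\keywords{Block chaining, Protocol insecurity, Exclusive-or, Undecidability}

\maketitle

\section{Introduction}\label{intro}

A block cipher processes one block at a time, and longer messages are encrypted
by \emph{chaining}. In the Cipher Block Chaining mode (CBC), a key $k$ and an
initialization vector (IV) $c_0$ turn the plaintext $p_1\dots p_n$ into the
ciphertext $c_1\dots c_n$, where $c_i=e(k,p_i\oplus c_{i-1})$ and $\oplus$ is
exclusive-or (XOR). The receiver recovers $p_i$ as $d(k,c_i)\oplus c_{i-1}$. As
operations on lists, encryption $\bc$ and decryption $\db$ are given by four
equations:
\begin{equation}\label{chain}
\begin{aligned}
\bc(k,\nil,v)&=\nil, &\quad
\bc(k,x\cdot X,v)&=e(k,x\oplus v)\cdot\bc(k,X,e(k,x\oplus v)),\\
\db(k,\nil,v)&=\nil, &\quad
\db(k,x\cdot X,v)&=(d(k,x)\oplus v)\cdot\db(k,X,x).
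\end{aligned}
\end{equation}

Anantharaman, Bouchard, Narendran and Rusinowitch~\cite{ABNR} introduced
2-sorted theories of this kind. They showed that unification is NP-complete for
the encryption equations with XOR, and for an XOR-free abstraction of all four
equations. They proposed this work as preparation for finding attacks
automatically on protocols that use CBC. The decision problem behind that goal
is \emph{protocol insecurity}: given finitely many sessions, can an intruder who
controls the network obtain a secret? It is the subject of the present paper.

Insecurity is NP-complete under perfect encryption~\cite{RT}, and stays in NP
in the presence of XOR~\cite{CKRT}; see also~\cite{CS}. CBC has been brought
into this picture through additional deduction rules, such as the rule that
extracts from a ciphertext the encryption of a prefix of the
plaintext~\cite{CKRT,CRZ,KR}. These rules describe particular weaknesses of the
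mode. The mode itself can be unfolded when all messages have fixed lengths,
which leads to the setting of combination results such as~\cite{CR}. To our
knowledge, the problem has remained open when the intruder also chooses the
lengths of the messages. The closest negative results are the undecidability of
insecurity for recursive protocols with XOR~\cite{KT}, and that of the symbolic
security of modes of operation~\cite{Lin}. In both, the recursion is part of the
input, and the reduction programs it. Here the recursion is fixed once and for
all by~\eqref{chain}.

We proceed as follows. Section~\ref{prelim} defines protocols and attacks, and
singles out the class of \emph{wire protocols}. In Section~\ref{undec} we prove
that insecurity modulo CBC is undecidable (Theorem~\ref{main-undec}). No
complete attack finder for the mode can therefore always terminate. In
Section~\ref{wire} we prove that an insecure wire protocol always has an attack
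with messages of polynomial length, and that insecurity is NP-complete for this
class (Theorem~\ref{main-np}). The two results are close to each other. Wire
protocols use fresh IVs and may authenticate their ciphertexts, in the
encrypt-then-MAC order~\cite{BN}. Allowing predictable IVs, or allowing the
authentication of decrypted payloads, is enough for undecidability.
Section~\ref{bounded} treats arbitrary protocols under a given bound on message
length, and the concluding section lists the cases that remain open. Two
routine lemmas are proved in the appendices.

\section{Notation and Preliminaries}\label{prelim}

There are two disjoint sorts, \emph{block} and \emph{list}. Block variables are
written in lower case and list variables in upper case. The signature consists
of block constants, the block $0$, the binary block symbols $\oplus,e,d$, the
list symbols of~\eqref{chain}, and a free symbol $H$ from lists to blocks. The
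symbol $H$ stands for a hash function, and $H(k\cdot X)$ serves as a message
authentication code (MAC). The theory $\cbc$ consists of~\eqref{chain}, the
associativity and commutativity of $\oplus$, and
\[
x\oplus0=x,\qquad x\oplus x=0,\qquad d(k,e(k,x))=x,\qquad e(k,d(k,x))=x .
\]
This is the XOR-based instance of the theory $\mathcal{DBC}$
of~\cite[Section~5]{ABNR}, with explicit keys, with a hash function, and with
the cipher taken to be a permutation.

Ground terms are always taken in normal form. A list is a finite sequence of
blocks, and $V(L)$ denotes the set of blocks of the list $L$. A block is the
sum of a finite set of \emph{atoms}, its \emph{summands}. An atom is one of the
following:
\begin{itemize}
\item a constant, or a term $H(L)$;
\item an \emph{$e$-atom} $e(k,t)$, where $t$ is not an atom of the form
$d(k,t')$;
\item a \emph{$d$-atom} $d(k,t)$, where $t$ is not an atom of the form
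$e(k,t')$.
\end{itemize}
The obvious operations on these normal forms satisfy the equations, so distinct
normal forms are distinct modulo $\cbc$.

Each constant is either \emph{public} or \emph{secret}. A block is
\emph{deducible} from a set $M$ of blocks if it can be obtained from $M$, $0$
and the public constants by the operations $\oplus,e,d$ and $H$, where $H$ is
applied to lists of blocks already obtained. A list is deducible if its blocks
are. So the intruder can cut and reassemble lists at will, and can compute
$\bc$ and $\db$ with the keys that he knows. A ground term is \emph{public} if
no secret constant occurs in it, that is, if it is deducible from $\emptyset$.

\begin{defi}
A \emph{protocol} is a finite sequence of instructions of three kinds: inputs
$\inp(x)$ and $\inp(X)$, outputs $\out(t)$, and tests $s\Eq t$, where $s$ and
$t$ are terms of either sort. Each variable is received exactly once, before it
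is used. An \emph{attack} is a ground substitution $\sigma$ under which every
test holds and every input is deducible from the blocks output before it. The
protocol is \emph{insecure} if it has an attack. Its \emph{size} is the number
of its instructions and distinct subterms.
\end{defi}

Thus an attack drives the protocol to its end. This is equivalent to the usual
formulation by secrecy. A secret $s$ can leak if and only if there is an attack
after $\inp(x),\,x\Eq s$ has been appended. Conversely, reaching the end can be
signalled by the output of a new secret. A bounded number of concurrent
sessions is handled by guessing the interleaving that is executed.

\begin{defi}\label{def-wire}
At a given instruction of a protocol, a \emph{wire list} is $\nil$, a list
variable, or a term $\bc(k,L,\nu)$ output by an earlier instruction. A
\emph{decryption} is a term $\db(k,W,v)$ in which $W$ is a wire list. Let
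$t_1,\dots,t_m$ be block terms, with $m\ge0$. The term $t_1\cdots t_m\cdot T$
is a \emph{wire term} if $T$ is a wire list, and a \emph{payload term} if $T$
is a wire list or a decryption. The $t_i$ form its \emph{header}.
A \emph{wire protocol} is a protocol satisfying the following conditions.
\begin{itemize}
\item[(W1)] Every output of sort list is either a payload term, or else an
\emph{encryption} $\bc(k,L,\nu)$ of a payload term $L$.
\item[(W2)] The IV $\nu$ of an encryption is a secret constant that occurs
neither in $k$, nor in $L$, nor in an earlier instruction.
\item[(W3)] The arguments of $H$, and the sides of the tests of sort list, are
wire terms.
\end{itemize}
\end{defi}

An IV may be sent as soon as it has been used. Keys are arbitrary block terms,
and may depend on the inputs. An agent may receive the first few blocks of a
message into block variables, and then decrypt, test and combine them without
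any restriction. It may decrypt the rest of the message with or without first
checking a MAC on the ciphertext. The restrictions concern only the unbounded
part of a message.

\section{Insecurity modulo $\cbc$ is Undecidable}\label{undec}

The reduction has three ingredients. First, a protocol can check that every
block of one list occurs in another list. Second, such checks can force two
ciphertexts to feed each other, with a delay chosen by the intruder; the blocks
of these ciphertexts then form a grid. Third, the same checks can verify a
computation on this grid.

\subsection{Constraints on the blocks of lists}

A \emph{constraint system} is a finite set of constraints of the following
forms, where $X,Y,X_1,\dots,X_m$ are list variables:
\begin{itemize}
\item equations $Y=t_1\cdots t_m\cdot X$ and $Y=t_1\cdots t_m\cdot\nil$, where
each $t_i$ is a block variable or a public ground block;
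\item equations $Y=\db(k,X,v)$, where $k$ and $v$ are public ground blocks;
\item \emph{inclusions} $V(X)\subseteq V(X_1)\cup\dots\cup V(X_m)$.
\end{itemize}
A \emph{solution} assigns public values to the variables and satisfies all the
constraints. Since auxiliary variables can name lists, we shall freely write
terms such as $\db(k,X,v)$, and finite sets of public blocks, inside
inclusions.

\begin{prop}\label{compile}
From a constraint system $\mathcal S$ one can compute in polynomial time a
protocol $\Pi_{\mathcal S}$ that is insecure if and only if $\mathcal S$ has a
solution.
\end{prop}

\begin{proof}
For each inclusion $\iota$, say $V(X)\subseteq V(X_1)\cup\dots\cup V(X_m)$,
take a new secret constant $\kappa_\iota$ and a new variable $T_\iota$. The
protocol has four phases.
\begin{enumerate}
\item Receive all the variables of $\mathcal S$.
\item For each $\iota$, output
$\db(\kappa_\iota,X_1,0),\dots,\db(\kappa_\iota,X_m,0)$.
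\item Receive all the $T_\iota$.
\item Test the equations of $\mathcal S$, and test
$T_\iota\Eq\db(\kappa_\iota,X,0)$ for each $\iota$.
\end{enumerate}
The possible inputs in phase (1) are exactly the public values. If $Z$ is a
public list and $\kappa$ is secret, each block of $\db(\kappa,Z,0)$ is the sum
of an atom $d(\kappa,u)$, with $u\in V(Z)$, and of a public block. Knowing this
list is therefore the same as knowing the atoms $d(\kappa,u)$ for all
$u\in V(Z)$. Consequently the intruder can supply the required value of
$T_\iota$ if and only if every $d(\kappa_\iota,u)$ with $u\in V(X)$ is
deducible from the atoms that he obtains in phase (2). By Lemma~A
(Appendix-1), this happens if and only if the inclusion $\iota$ holds.
\end{proof}

\subsection{Two ciphertexts that feed each other}

Let $\Sigma$ be a nonempty finite set of public constants, called
\emph{letters}, and fix $l_0\in\Sigma$. Let $p,q,s,a_0,b_0$ be five further
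public constants. Consider the following constraints on the lists $A,B,P$:
\begin{align}
&A=\db(q,B,b_0),\qquad P=\db(p,A,a_0),\tag{G1}\\
&V(P)\subseteq\Sigma\cup\{b_0\}\cup V(B),\tag{G2}\\
&V(\db(p,P,l_0))\subseteq
 \{\,d(p,y)\oplus x\mid x\in\Sigma,\ y\in\Sigma\cup\{b_0\}\,\}
 \cup V(\db(p,B,b_0)).\tag{G3}
\end{align}
We write $A=a_1\cdots a_m$, $B=b_1\cdots b_m$ and $P=z_1\cdots z_m$.

\begin{lem}\label{grid}
Every solution of \textup{(G1)--(G3)} has the following properties.
\begin{enumerate}
\item[(i)] For $1\le i\le m$, the block $a_i$ is the atom
$e(p,z_i\oplus a_{i-1})$ and $b_i$ is the atom $e(q,a_i\oplus b_{i-1})$. These
$2m$ atoms are distinct.
\item[(ii)] $P$ is a prefix of $w\,b_0b_1\cdots b_m$ for some $w\in\Sigma^*$.
\end{enumerate}
Conversely, for all $w\in\Sigma^*$ and $m\ge0$, there is a solution of length
$m$ satisfying \textup{(ii)} with this $w$.
\end{lem}

\begin{proof}
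(i) Call $p$ the key of the $a_i$, and $q$ the key of the $b_i$. By (G1),
\[
d(p,a_i)=z_i\oplus a_{i-1},\qquad d(q,b_i)=a_i\oplus b_{i-1}.
\]
By (G2), each right-hand side is the sum of two blocks, each of which is a
constant or a block of $A$ or $B$. Call a block $t$ of $A$ or $B$, with key
$k$, \emph{bad} if it is not an atom of the form $e(k,\cdot)$. In that case
$d(k,t)$ is a $d$-atom. Suppose that there are bad blocks, and choose one for
which this $d$-atom has maximal size. The $d$-atom is a summand of one of the
two blocks on the corresponding right-hand side, say $u$. Then $u$ is neither a
constant nor an $e$-atom, so it is a bad block, with some key $k'$. But the
$d$-atom $d(k',u)$ properly contains $d(k,t)$, which contradicts maximality.

So no block is bad, and the $a_i,b_i$ are the stated atoms. Now $a_{i-1}$ is
$a_0$ or an atom $e(p,\cdot)$, while $z_i$ is another constant or an atom
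$e(q,\cdot)$. Hence they do not cancel, and $a_{i-1}$ is a proper subterm of
$a_i$. In the same way $b_{i-1}$ is a proper subterm of $b_i$. Distinctness
follows.

(ii) Let $x,y\in\Sigma\cup\{b_0\}\cup V(B)$. By (i), $d(p,y)$ is a $d$-atom,
and $x$ is an atom that is not a $d$-atom. So the block $d(p,y)\oplus x$
determines the pair $(x,y)$. Put $z_0=l_0$. Constraint (G3) then says that each
pair $(z_{i-1},z_i)$ lies in $\Sigma\times(\Sigma\cup\{b_0\})$ or has the form
$(b_{j-1},b_j)$. The blocks $b_0,\dots,b_m$ are distinct and are not letters,
so (ii) follows.

For the converse, define $z_i,a_i,b_i$ in this order, for $i=1,\dots,m$, by
(ii) and the formulas in (i). This is possible because $z_i$ is a letter or
some $b_j$ with $j<i$. The resulting lists are public and satisfy (G1)--(G3).
\end{proof}

\subsection{Selecting blocks of a ciphertext}

Fix a solution of (G1)--(G3). To treat $A$ and $B$ together, let
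$(k,k',C,c_0,\mathcal Z)$ be one of
\[
(p,\;q,\;A,\;a_0,\;\Sigma\cup\{b_0\}\cup V(B)),\qquad
(q,\;p,\;B,\;b_0,\;\{a_0\}\cup V(A)).
\]
In both cases $C=c_1\cdots c_m$, where $c_i=e(k,u_i\oplus c_{i-1})$ and
$u_i\in\mathcal Z$. The members of $\mathcal Z$ are constants or atoms
$e(k',\cdot)$, and $\mathcal Z$ is disjoint from $\{s,c_0\}\cup V(C)$. Let $s'$
be the atom $e(k',d(k,s))$. For lists $R,S,T$, let $\Sel_k(R,S,T)$ be the
following set of inclusions, in which $U,U',U''$ are new variables:
\begin{align}
&V(R)\subseteq V(C),\qquad V(R)\subseteq V(U),\tag{S1}\\
&V(U)\subseteq V(C)\cup V(T)\cup\{s\},\quad
 V(U')\subseteq V(T)\cup\{s\},\quad
 V(U'')\subseteq V(C)\cup\{s'\},\tag{S2}\\
&V(\db(k,U,s))\subseteq V(S)\cup V(\db(k,U',s))\cup V(\db(k',U'',s)).\tag{S3}
\end{align}

\begin{lem}\label{select}
Assume that $V(S)\subseteq\{c_0\}\cup V(C)$ and $V(T)\subseteq\mathcal Z$. Then
$\Sel_k(R,S,T)$ holds for some public $U,U',U''$ if and only if
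\[
V(R)\subseteq\{\,c_i\mid 1\le i\le m,\ c_{i-1}\in V(S),\ u_i\in V(T)\,\}.
\]
\end{lem}

\begin{proof}
Suppose that the constraints hold. By (S2), all blocks of $U,U',U''$ are
constants or $e$-atoms. Applying $d(k,\cdot)$ to a block of $U'$ gives a
$d$-atom. Applying $d(k',\cdot)$ to a block of $U''$ also gives a $d$-atom; for
$s'$ it is $d(k,s)$. So every block of $\db(k,U',s)$ and of $\db(k',U'',s)$ has
a $d$-atom as a summand.

By (S1), a block of $R$ is some $c_i$, and it occurs in $U$. Let $x$ be the
block preceding that occurrence, with $x=s$ if there is none. The corresponding
block of $\db(k,U,s)$ is
\[
t=u_i\oplus c_{i-1}\oplus x .
\]
It has no $d$-atom as a summand, so $t\in V(S)$ by (S3). In particular
$t\in\{c_0\}\cup V(C)$. The atom $u_i$ does not belong to that set, so it must
cancel, and it can only cancel against $x$. Hence $x=u_i$ and $t=c_{i-1}$. Thus
$c_{i-1}\in V(S)$, and (S2) gives $u_i\in V(T)$.

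For the converse, let $U$, $U'$ and $U''$ be the concatenations, over the
blocks $c_i$ of $R$, of the segments $u_i\,c_i\,s$, $\;u_i\,s$ and $c_i\,s'$
respectively. Then (S1) and (S2) hold. The segment $u_i\,c_i\,s$ contributes to
$\db(k,U,s)$ the three blocks
\[
d(k,u_i)\oplus s,\qquad c_{i-1},\qquad d(k,s)\oplus c_i .
\]
They occur in $\db(k,U',s)$, in $S$ and in $\db(k',U'',s)$ respectively, so
(S3) holds.
\end{proof}

\subsection{The reduction}

A \emph{queue automaton} $\mathcal M$ consists of a finite set $Q$, a nonempty
input alphabet $\Sigma\subseteq Q$, three distinct elements $\theta_0,\$,\top$
of $Q\setminus\Sigma$, and a map $f:Q\times Q\to Q$. An input $w\in\Sigma^*$
determines two infinite sequences by
\[
\xi_1\xi_2\xi_3\cdots=w\,\$\,\theta_1\theta_2\cdots,\qquad
\theta_i=f(\theta_{i-1},\xi_i)\quad(i\ge1).
\]
The automaton \emph{accepts} $w$ if $\theta_i=\top$ for some $i$. It is
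undecidable whether a queue automaton accepts some word (Lemma~B, Appendix-2).

We identify $\$$ with the constant $b_0$. The system $\mathcal S_{\mathcal M}$
consists of (G1)--(G3) and of the following constraints, for all
$\alpha,\beta,\theta\in Q$:
\begin{align}
&\Sel_p(R_{\alpha\beta},S_\alpha,T_\beta),\qquad
 \Sel_q(R_\theta,\,b_0\cdot B,\,S_\theta),\tag{M1}\\
&V(S_\theta)\subseteq\{a_0\mid\theta=\theta_0\}\cup
 \bigcup_{f(\alpha',\beta')=\theta}V(R_{\alpha'\beta'}),\tag{M2}\\
&V(T_\theta)\subseteq\bigl(\{\theta\}\cap(\Sigma\cup\{b_0\})\bigr)
 \cup V(R_\theta),\tag{M3}\\
&S_\top=x\cdot X.\tag{M4}
\end{align}
Here $\{a_0\mid\theta=\theta_0\}$ is $\{a_0\}$ if $\theta=\theta_0$, and is
empty otherwise.

\begin{prop}\label{simulate}
The system $\mathcal S_{\mathcal M}$ has a solution if and only if $\mathcal M$
accepts some word. If $\theta_m=\top$ on some input, there is a solution whose
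lists have length $O(m+|\Sigma|^2)$.
\end{prop}

\begin{proof}
Take a solution, and let $w$ be given by Lemma~\ref{grid}. Run $\mathcal M$ on
$w$. Give the \emph{colour} $\theta_i$ to $a_i$ for $i\ge0$, and to $b_i$ for
$i\ge1$. Let each letter, and $b_0$, be its own colour. This is well defined
because all these atoms are distinct. By Lemma~\ref{grid}(ii), the colour of
$z_i$ is $\xi_i$.

By (S1), (M2) and (M3), we have $V(S_\theta)\subseteq\{a_0\}\cup V(A)$ and
$V(T_\theta)\subseteq\Sigma\cup\{b_0\}\cup V(B)$. So Lemma~\ref{select} applies
to all the constraints (M1). We claim that every block of $S_\theta$ or
$T_\theta$ has colour $\theta$. For the constants this is clear from (M2) and
(M3). For the other blocks we use induction along
$a_1,b_1,a_2,b_2,\dots$
\begin{itemize}
\item If $a_i\in V(S_\theta)$, then $a_i\in V(R_{\alpha\beta})$ for some
$\alpha,\beta$ with $f(\alpha,\beta)=\theta$. Hence $a_{i-1}\in V(S_\alpha)$
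and $z_i\in V(T_\beta)$. As $z_i$ is a constant or some $b_j$ with $j<i$, the
induction hypothesis gives $\alpha=\theta_{i-1}$ and $\beta=\xi_i$. So
$\theta=\theta_i$.
\item If $b_i\in V(T_\theta)$, then $b_i\in V(R_\theta)$. Hence
$a_i\in V(S_\theta)$, and $\theta=\theta_i$.
\end{itemize}
By (M4), some $a_i$ has colour $\top$. So $w$ is accepted.

Conversely, suppose that $\theta_m=\top$ on input $w$. Take the lists $A,B,P$
of length $m$ given by Lemma~\ref{grid}, and colour them as above. Let
$S_\theta$ list the members of $\{a_0\}\cup V(A)$ of colour $\theta$, and let
$T_\theta$ list the members of $\Sigma\cup\{b_0\}\cup V(B)$ of colour $\theta$.
Let $R_{\alpha\beta}$ list the $a_i$ with
$(\theta_{i-1},\xi_i)=(\alpha,\beta)$, and let $R_\theta$ list the $b_i$ with
$\theta_i=\theta$, where $1\le i\le m$. Then (M2)--(M4) hold, and the proof of
Lemma~\ref{select} supplies lists of length at most $3m$ that satisfy (M1).
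\end{proof}

\begin{thm}\label{main-undec}
Insecurity modulo $\cbc$ is undecidable. It is undecidable in each of the
classes obtained from that of wire protocols by one of the following changes.
\begin{enumerate}
\item[(a)] Tests $Y\Eq\db(k,X,v)$ are allowed, where $X$ and $Y$ are list
variables. Neither $\bc$ nor $H$ is needed in this case.
\item[(b)] The symbol $H$ may be applied to a decryption.
\item[(c)] Condition \textup{(W2)} is replaced by the requirement that each IV
be a public constant that serves for only one encryption.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions~\ref{compile} and~\ref{simulate}, the protocol
$\Pi_{\mathcal S_{\mathcal M}}$ is insecure if and only if $\mathcal M$ accepts
some word. This protocol belongs to class (a).

For (b), replace each test $Y\Eq\db(k,X,v)$ by the equivalent test
$H(Y)\Eq H(\db(k,X,v))$.

For (c), take for each such test two new public constants $\nu,\nu'$, and two
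new block variables $y,y'$ that are received in phase (1). Replace the test by
the outputs of
\[
\bc(p,\;y\cdot Y,\;\nu)\qquad\text{and}\qquad
\bc(p,\;y'\cdot\db(k,X,v),\;\nu'),
\]
followed by a test that these two ciphertexts are equal. The new outputs come
after all the inputs, so they are of no use to the intruder. The first blocks
of the ciphertexts agree if and only if $y\oplus\nu=y'\oplus\nu'$, which he can
arrange by choosing $y=\nu$ and $y'=\nu'$. The remaining blocks are then the
encryptions of $Y$ and of $\db(k,X,v)$ with the same key and the same IV. They
agree if and only if the original test holds.
\end{proof}

\begin{rem}
(i) The equation $e(k,d(k,x))=x$ is not needed in this section. Without it
every $e(k,t)$ is an atom, and the proofs are unchanged. So the theorem also
holds when decryption is only a left inverse, as in~\cite{ABNR}.

(ii) Representing a computation by a term with many forced equalities between
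subterms is a familiar idea from tree automata with equality constraints
(cf.~\cite[Chapter~4]{TATA}). The work above consists in forcing these
equalities, and evaluating the automaton, with CBC decryption alone. The use of
$y$ and $y'$ in (c) is the classical chosen-plaintext attack on predictable IVs
(cf.~\cite{Bard}).
\end{rem}

\section{Solving the Insecurity problem for Wire Protocols}\label{wire}

We show that any attack on a wire protocol can be shortened. As in the
small-attack arguments of~\cite{RT,CKRT}, irrelevant atoms are erased. That
alone does not suffice here: each block of a ciphertext contains all the
preceding ones, and the intruder may move its plaintext from one list to
another. We shall therefore also cut all the lists down to one common set of
positions.

Throughout this section, $\Pi$ is a wire protocol of size $n$ and $\sigma$ is
an attack on it. A subterm of $\Pi$ also denotes its value under $\sigma$ when
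no confusion can arise. We fix deductions of all the inputs. The attack is then
a finite sequence of \emph{operations}, that is, of applications of
$\oplus,e,d,H$. Some are made by the intruder. The others evaluate the subterms
of $\Pi$, each at its first occurrence, with $\bc$ and $\db$ evaluated block by
block. A block is \emph{held} from the time when it is output or is obtained by
the intruder; $0$ and the public constants are held from the start. In
particular, the blocks of a wire list are always held.

\subsection{The positions to be kept}

A \emph{cell} is a triple $\gamma=(k,p,c)$ of blocks such that $c=e(k,p)$. Its
\emph{sides} are $p$ and $c$, and we put $\pl(\gamma)=p$. Exactly one of the
following holds: $c$ is the $e$-atom $e(k,p)$, or $p$ is the $d$-atom $d(k,c)$.
That atom is denoted by $\at(\gamma)$, and it determines $\gamma$. An
application of $e$ or $d$ passes from one side of a cell to the other. A sum
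creates no new atom, and an application that cancels returns a subterm of its
argument. This gives the following fact.
\begin{itemize}
\item[(O)] If $\at(\gamma)$ occurs in a held block, then an earlier operation
has produced $\at(\gamma)$ from the other side of $\gamma$.
\end{itemize}

Positions in a list are numbered \emph{from the end}, so a list of length
$\ell$ is $L=L_\ell\cdots L_1$. For a set $J$ of positions, $L|J$ is the
sublist formed by the blocks at those positions.

Consider a decryption $D=\db(k,W,v)$ of length $\ell$. Its blocks are
$D_j=d(k,W_j)\oplus W_{j+1}$, where $W_{\ell+1}$ stands for $v$. We write
$(D,j)$ for the cell $(k,d(k,W_j),W_j)$. The position $\ell$ is called
\emph{initial} in $D$.

Consider an encryption $Y=\bc(k,L,\nu)$ of length $\ell$, where
$L=t_1\cdots t_m\cdot T$ as in Definition~\ref{def-wire}. Its blocks are
$Y_j=e(k,L_j\oplus Y_{j+1})$, where $Y_{\ell+1}$ stands for $\nu$. We write
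$(Y,j)$ for the cell $(k,L_j\oplus Y_{j+1},Y_j)$, and call it a \emph{link}.
The first $m+1$ positions, as far as they exist, are called \emph{initial} in
$Y$. Positions of an encryption or decryption that are not initial are called
\emph{inner}.

By (W2), $\nu$ occurs neither in $k$, nor in $L$, nor in any block held before
$Y$ is output. It follows, by descending induction on $j$, that $Y_j$ is the
$e$-atom $e(k,L_j\oplus Y_{j+1})$, and that it contains $\nu$ and properly
contains $Y_{j+1}$. So $\at(Y,j)=Y_j$, links with different pairs $(Y,j)$ are
different cells, and $Y_j$ occurs in no block held before $Y$ is output.

If $T$ is a decryption $D$ and $j$ is a position of $D$, we call $(D,j)$ the
\emph{parent} of the link $(Y,j)$. No other cell has a parent. A parent may
itself be a link. Its atom is then a block of a wire list, so it belongs to an
encryption strictly earlier than $Y$. Hence a cell has at most $n$ ancestors.
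At an inner position $j$, the definitions give
\begin{equation}\label{inner}
\begin{aligned}
D_j&=\pl(D,j)\oplus W_{j+1},\\
\pl(Y,j)&=\pl(D,j)\oplus W_{j+1}\oplus Y_{j+1}
 &&\text{if $T$ is $D=\db(k_0,W,v)$,}\\
\pl(Y,j)&=T_j\oplus Y_{j+1}&&\text{if $T$ is a wire list.}
\end{aligned}
\end{equation}
Since $j$ is inner, $W_{j+1}$ and $Y_{j+1}$ are blocks of $W$ and $Y$, and not
IVs.

Let $\Gamma_0$ consist of the cells used by the block subterms $e(\cdot,\cdot)$
and $d(\cdot,\cdot)$ of $\Pi$, the cells at initial positions, and all their
ancestors. The \emph{class} of a cell $\gamma$ is the first member of
$\Gamma_0$ in the sequence formed by $\gamma$, its parent, the parent of that,
and so on. If there is no such member, $\gamma$ is \emph{idle}.

For each encryption or decryption $F$, and each class that occurs among the
cells $(F,j)$ with $j$ inner, choose one such position $j$. We call it the
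\emph{representative} of that class in $F$. Let $\Gamma$ consist of $\Gamma_0$,
the cells at representative positions, and all their ancestors. Every cell of
$\Gamma\setminus\Gamma_0$ has a parent, and is therefore a link. Finally, let
$J$ consist of
\begin{itemize}
\item the nonzero lengths of all list subterms of $\Pi$;
\item $j$ and $j+1$, whenever $j$ is a representative or some link $(Y,j)$
belongs to $\Gamma$.
\end{itemize}
The set $\Gamma_0$ has $O(n^3)$ elements, and $\Gamma$ and $J$ have $O(n^5)$
elements.

\subsection{The shortened attack}

We define together a map $\pi$ on blocks and a substitution $\sigma'$. The map
$\pi$ is linear for $\oplus$, and acts on lists and cells componentwise. We put
\[
\sigma'(x)=\pi(\sigma(x)),\qquad \sigma'(X)=\pi(\sigma(X)|J).
\]
For every list subterm $L$, the list $\sigma'(L)$ then has the same length as
$\sigma(L)|J$. Indeed, $\bc$ and $\db$ preserve lengths, and all header
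positions are in $J$. So for a position $j\in J$ of $\sigma(L)$, we may write
$L'_j$ for the corresponding block of $\sigma'(L)$. The first position of every
list subterm is kept. If $j$ and $j+1$ are both kept, then $L'_{j+1}$
immediately precedes $L'_j$.

On atoms, $\pi$ is defined as follows.
\begin{itemize}
\item A constant that occurs in $\Pi$ is fixed.
\item If $\gamma=(k,p,c)\in\Gamma$ is not a link, then $\at(\gamma)$ is sent to
$e(\pi k,\pi p)$ if it is an $e$-atom, and to $d(\pi k,\pi c)$ if it is a
$d$-atom.
\item If $Y$ is an encryption and $j\in J$ is one of its positions, then $Y_j$
is sent to $Y'_j$.
\item If $H(L)$ is the value of a subterm of $\Pi$, it is sent to
$H(\pi(L|J))$.
\item Every other atom is sent to $0$.
\end{itemize}
This is a definition by induction, first on the latest encryption whose IV
occurs in the atom, and then on the size of the atom. Indeed, $\sigma'(Y)$
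depends only on the variables received before $Y$ is output, and their values
contain neither the IV of $Y$ nor any later one.

\begin{lem}\label{commute}
The following statements hold.
\begin{enumerate}
\item[(i)] $\sigma'(t)=\pi(\sigma(t))$ for every block subterm $t$ of $\Pi$.
\item[(ii)] $\sigma'(W)=\pi(\sigma(W)|J)$ for every wire term $W$ of $\Pi$.
\item[(iii)] Let $D$ be a decryption, let $(D,j)\in\Gamma$, and suppose that
$j$ is initial or that $j,j+1\in J$. Then $D'_j=\pi(D_j)$.
\item[(iv)] If $\gamma\in\Gamma$, then $\pi(\gamma)$ is a cell.
\end{enumerate}
\end{lem}

\begin{proof}
For cells that are not links, (iv) holds by the definition of $\pi$. We prove
the rest by induction on the instructions. Within an instruction we prove
(i)--(iii) by induction on subterms, and then prove (iv) for the links of that
instruction, if it is an encryption. When a cell used by a block subterm or by
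a decryption is a link, its atom contains the IV of that link. By (W2), the
link then belongs to an earlier instruction, so (iv) is available for it.

Statement (i) is immediate for variables, constants and sums. For subterms
headed by $e$ or $d$, it follows from (iv). For subterms headed by $H$, it
follows from (W3), (ii) and the definition of $\pi$.

Statement (ii) holds for wire lists by the definitions of $\sigma'$ and $\pi$.
It extends to headers by (i).

For (iii), let $D=\db(k,W,v)$. By (i), (ii) and (iv), decrypting the block
$W'_j=\pi(W_j)$ with the key $\pi(k)$ gives $\pi(\pl(D,j))$. The block added to
it in $\sigma'(D)$ is $\pi(v)$ if $j$ is initial, and $\pi(W_{j+1})$ otherwise.
So $D'_j=\pi(D_j)$.

Finally, let $Y=\bc(k,L,\nu)$ and $(Y,j)\in\Gamma$, so that $j,j+1\in J$. We
have $L'_j=\pi(L_j)$. This follows from (i) for a header block, from (ii) for a
block of a wire list, and from (iii) for a block of a decryption, since the
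parent of $(Y,j)$ is in $\Gamma$. The block chained into $Y'_j$ is
$\pi(Y_{j+1})$, also when $Y_{j+1}$ is the IV. Hence
$\pi(Y_j)=Y'_j=e(\pi k,\pi(L_j\oplus Y_{j+1}))$.
\end{proof}

By (i), (ii) and (W3), all the tests of $\Pi$ hold under $\sigma'$. Note that
$D'_j$ may differ from $\pi(D_j)$ at the positions not covered by (iii). This
is why decryptions must not be compared or hashed.

It remains to deduce the new inputs. The following operations are called
\emph{selected}:
\begin{itemize}
\item passing, with its key, from one side of a cell $\pi(\gamma)$ to the
other, where $\gamma\in\Gamma$;
\item computing $H(\pi(L|J))$, where $H(L)$ is the value of a subterm of $\Pi$.
\end{itemize}
At a given time of the attack $\sigma$, call a block $u$ \emph{recoverable} if
$\pi(u)$ can be obtained by sums and selected operations from $0$, the public
constants of $\Pi$, and the outputs under $\sigma'$ of the instructions
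executed so far. Sums of recoverable blocks are recoverable, and so is every
block that $\pi$ sends to $0$.

\begin{lem}\label{classes}
Suppose that, at some time, all the blocks held so far are recoverable. Let $F$
be an encryption that has been output, or a decryption of a list that is a wire
list at that time. Let $\gamma=(F,j)$, where $j$ is inner.
\begin{enumerate}
\item[(i)] If $\gamma$ has class $\gamma_0$, then
$\pl(\gamma)\oplus\pl(\gamma_0)$ is recoverable.
\item[(ii)] If $\gamma$ is idle, then $\pl(\gamma)$ is recoverable.
\end{enumerate}
\end{lem}

\begin{proof}
Every link among $\gamma$ and its ancestors belongs to an encryption that has
been output. If such a link is not in $\Gamma_0$, its position is inner.
By~\eqref{inner}, passing from it to its parent changes $\pl$ by a sum of two
held blocks. This proves (i). It also reduces (ii) to the recoverability of
$\pl(\gamma^*)$, where $\gamma^*=(k,p,c)$ is the last cell in the sequence
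formed by $\gamma$ and its ancestors. We have $\gamma^*\notin\Gamma_0$.

If $\gamma^*$ is a link, then it has no parent, and $p$ is a sum of two held
blocks by~\eqref{inner}. Otherwise $\gamma^*\notin\Gamma$, and $\gamma^*$ is a
cell of a decryption, so that $c$ is held. If $\at(\gamma^*)=p$, then
$\pi(p)=0$. If $\at(\gamma^*)=c$, then by (O) an earlier application of $e$ has
produced $c$ from $p$. It was not made by a block subterm, as
$\gamma^*\notin\Gamma_0$. It was not made by an encryption, as $\gamma^*$ is
not a link. So it was made by the intruder, and $p$ is held.
\end{proof}

\begin{lem}\label{recover}
At every time, every held block is recoverable.
\end{lem}

\begin{proof}
We use induction on the steps at which blocks become held. The claim is clear
for $0$ and the public constants.

\emph{Outputs.} A block term that is output, alone or in a header, is
recoverable by Lemma~\ref{commute}(i). The blocks of a wire list are held
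already. A block of an encryption is sent by $\pi$ either to $0$ or to a block
of the new output. There remain the blocks $D_j$ of a decryption $D$ that is
output. If $j$ is initial or is a representative in $D$, then $\pi(D_j)=D'_j$
by Lemma~\ref{commute}(iii), so $D_j$ is recoverable. Let $j$ be any other
position. If $(D,j)$ is idle, then $D_j$ is recoverable by~\eqref{inner} and
Lemma~\ref{classes}(ii). Otherwise, let $j'$ be the representative of its class
in $D$. Then $D_j\oplus D_{j'}$ is recoverable by~\eqref{inner} and
Lemma~\ref{classes}(i), and hence so is $D_j$.

\emph{Operations of the intruder.} Sums preserve recoverability. An atom $H(L)$
is sent by $\pi$ either to $0$ or to the result of a selected operation on
images of blocks of $L$. Suppose then that the intruder passes from one side of
a cell $\gamma$ to the other, with a held key $k$. If $\gamma\in\Gamma$, a
selected operation does the same for $\pi(\gamma)$, by
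Lemma~\ref{commute}(iv). So assume that $\gamma\notin\Gamma$.

Suppose first that the result is $\at(\gamma)$. If $\gamma$ is not a link, then
$\pi(\at(\gamma))=0$. If it is a link, then $\at(\gamma)$ contains its IV. So
the encryption has been output, and $\at(\gamma)$ was held already.

Suppose now that the intruder passes from $\at(\gamma)$ to the other side $u$.
By (O), an earlier operation has produced $\at(\gamma)$ from $u$. It was not
made by a block subterm, as $\gamma\notin\Gamma$. If it was made by the
intruder or by a decryption, then $u$ was held already. In the remaining case
$\gamma$ is a link $(Y,j)$, the position $j$ is inner, and $u=\pl(\gamma)$. If
$\gamma$ is idle, we apply Lemma~\ref{classes}(ii). Otherwise, let $j'$ be the
representative of its class in $Y$. The link $(Y,j')$ belongs to $\Gamma$ and
has the same key $k$. Both $k$ and $Y_{j'}$ are held, so a selected operation
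shows that $\pl(Y,j')$ is recoverable. By Lemma~\ref{classes}(i), the block
$u\oplus\pl(Y,j')$ is recoverable too. Hence $u$ is recoverable.
\end{proof}

\begin{prop}\label{short}
An insecure wire protocol of size $n$ has an attack in which every list has
$O(n^5)$ blocks, and in which all the inputs are deduced with polynomially many
operations.
\end{prop}

\begin{proof}
We have seen that $\sigma'$ satisfies the tests. Each block of an input under
$\sigma'$ is the image of a block held at the time of that input, so it is
deducible by Lemma~\ref{recover}. Thus $\sigma'$ is an attack, and its lists
have at most $|J|$ blocks. There are polynomially many selected operations, and
none needs to be made twice. Each of their arguments, and each input block, is
the sum of a subset of the polynomially many public constants of $\Pi$, output
blocks, and results of earlier selected operations.
\end{proof}

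\subsection{Insecurity of wire protocols is NP-Complete}

\begin{thm}\label{main-np}
Insecurity modulo $\cbc$ is NP-complete for wire protocols, with no bound
imposed on the lengths of messages.
\end{thm}

\begin{proof}
Guess the lengths of the input lists and the deductions provided by
Proposition~\ref{short}. Then execute the protocol and these deductions,
storing each atom once and representing a block by the set of its summands.
There are polynomially many operations, and each creates at most one new atom.
So the tests can be checked in polynomial time.

For hardness we reduce from Monotone 1-in-3 SAT, which is
NP-complete~\cite{Schaefer}. Let $1$ be a public constant, and write $[x,y,z]$
for $x\cdot y\cdot z\cdot\nil$. The protocol receives one block for each
propositional variable. For each clause on the variables $x,y,z$, it receives
two new lists $X_1,X_2$ and tests
\[
H([x,y,z])\oplus H(X_1)\oplus H(X_2)\;\Eq\;
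H([1,0,0])\oplus H([0,1,0])\oplus H([0,0,1]).
\]
The right-hand side has three distinct summands. So the test can be passed if
and only if one of $x,y,z$ is $1$ and the other two are $0$.
\end{proof}

\subsection{An Illustrative Example}

\begin{exa}
An agent with the public name $a$ shares a secret key $k$ with a server. It
encrypts its name followed by a secret block $m$, and sends the ciphertext and
the IV. The server decrypts the first block of any message that it receives. If
it finds the name $i$ of the intruder, it re-encrypts the rest of the message,
whatever its length, with the intruder's key $k_i$. Let
$Y=\bc(k,\,a\cdot m\cdot\nil,\,\nu)$. The secrecy of $m$ is expressed by the
wire protocol
\[
\begin{array}{l}
\out(Y),\ \ \out(\nu),\\[2pt]
\inp(v),\ \ \inp(x),\ \ \inp(X),\ \ d(k,x)\oplus v\Eq i,\ \
\out(\bc(k_i,\db(k,X,x),\nu')),\ \ \out(\nu'),\\[2pt]
\inp(y),\ \ y\Eq m,
\end{array}
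\]
where $i$ and $k_i$ are public. The intruder sends $v=\nu\oplus a\oplus i$ and
$x\cdot X=Y$. The server then finds the name $i$ and encrypts $m$ for him. So
wire protocols do exhibit the attacks that come from the malleability of CBC.

This attack is blocked if the agent also sends $H(k'\cdot\nu\cdot Y)$, for a
second shared secret $k'$, and the server compares the tag that it receives
with $H(k'\cdot v\cdot x\cdot X)$. The repaired protocol is again a wire
protocol, so Theorem~\ref{main-np} decides its security for messages of all
lengths. A server that checked $H(k'\cdot\db(k,X,x))$ instead would be using
the feature in Theorem~\ref{main-undec}(b).
\end{exa}

\section{Messages of Bounded Length}\label{bounded}

Standards often limit the length of a message. Such a limit restores
decidability for all protocols, at an exponential cost.

\begin{prop}\label{nexp}
Given a protocol and an integer $N$ written in binary, it is NEXPTIME-complete
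to decide whether there is an attack in which every received list has at most
$N$ blocks.
\end{prop}

\begin{proof}
For the upper bound, guess the lengths of the received lists, replace each list
variable by that many block variables, and unfold $\bc$ and $\db$
by~\eqref{chain}. The resulting protocol has size polynomial in $N$ and in the
original size. All its lists have the form $t_1\cdots t_m\cdot\nil$, so it is a
wire protocol, and Theorem~\ref{main-np} applies.

For the lower bound, fix a language in NEXPTIME. From an instance $u$ one can
construct, in polynomial time, a deterministic Turing machine $M_u$ that reads
its input as a certificate for $u$ followed by work space, and checks the
certificate. It accepts some word in place (in the sense of Appendix-2) if and
only if $u$ is in the language. In that case it does so with input length and
running time at most $2^{r(|u|)}$, for a fixed polynomial $r$. Apply Lemma~B
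and Propositions~\ref{simulate} and~\ref{compile} to $M_u$. If $u$ is not in
the language, the resulting protocol has no attack. If it is, the protocol has
an attack whose lists are bounded by an integer $N$ with polynomially many
digits, which we can compute in advance.
\end{proof}

Together with Theorem~\ref{main-undec}, this shows that no computable function
of the size of a protocol bounds the message length needed for an attack.

\section{Conclusion}

The detection of attacks on CBC protocols cannot be fully automated, even for a
bounded number of sessions, although the unification problems of~\cite{ABNR}
are in NP. For wire protocols it can be, and it has the same complexity as
under perfect encryption. For these protocols, Proposition~\ref{short} also
justifies the use of tools that handle only messages of fixed length: it is
enough to examine lengths up to a polynomial bound. Fresh IVs and the
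authentication of ciphertexts are recommended for cryptographic reasons. Our
results show that they also bear on whether a protocol can be verified.

Theorem~\ref{main-undec} shows that neither (W2) nor (W3) can be dropped. It
does not settle every extension of the class. We do not know whether
decidability survives if one agent may nest several decryptions, or several
encryptions, of an unbounded payload, while (W2) and (W3) are kept. Our upper
bound does not cover disequality tests. Finally, the lower bound uses both XOR
and the fact that decryption never fails. Insecurity therefore remains open for
the XOR-free theories of~\cite{ABNR}, and for their theory with encryption
only.

\section*{Appendix-1: On deduction with secret keys}

\begin{lemA}
Let $N$ be a set of atoms of the form $d(\kappa,u)$, where $\kappa$ is a secret
constant and $u$ is public. If an atom of this form is deducible from $N$, then
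it belongs to $N$.
\end{lemA}

\begin{proof}
Define \emph{admissible} blocks inductively. A block is admissible if each of
its summands is a public constant, a member of $N$, or an atom $e(k,t)$,
$d(k,t)$ or $H(L)$ in which $k$, $t$ and the blocks of $L$ are admissible. A
secret constant is not admissible.

Admissible blocks are clearly closed under $\oplus$, under $H$, and under
applications of $e$ and $d$ that do not cancel. Suppose that an application
with an admissible key $k$ cancels. Its argument is then an admissible atom
$d(k,t)$ or $e(k,t)$, and its result is $t$. This atom is not in $N$, because
$k$ is not a secret constant. So $t$ is admissible.

Hence every block deducible from $N$ is admissible. An atom $d(\kappa,u)$ with
$\kappa$ secret can be admissible only by belonging to $N$.
\end{proof}

\section*{Appendix-2: Queue automata simulate Turing machines}

A deterministic one-tape Turing machine accepts a word $w$ \emph{in place} if
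it reaches its accepting state without leaving the tape squares that hold $w$.
The following simulation is standard, and is included to fix the details.

\begin{lemB}
From such a machine $M$ one can compute in polynomial time a queue automaton
that accepts exactly the words that $M$ accepts in place. If $M$ accepts $w$ in
place in $t$ steps, then $\theta_i=\top$ for some $i\le(t+1)(|w|+2)$. It is
undecidable whether a given queue automaton accepts some word.
\end{lemB}

\begin{proof}
Let $\Delta$ be the disjoint union of a wall symbol $\#$, the input alphabet
$\Sigma$, and the possible contents of a tape square, with or without the head
and its state. There is a local rule $\delta:\Delta^3\to\Delta$, with
$\delta(x,\#,y)=\#$ for all $x,y$, that acts as follows. It turns the row
$\#w\#$ into the initial configuration of $M$ between two walls, and it turns
each configuration into the next one. A head that moves onto a wall disappears.

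Let $Q=\Sigma\cup\{\$,\top\}\cup\Delta^3$ and $\theta_0=(\#,\#,\#)$. Put
$\val(l)=l$ for $l\in\Sigma$, $\val(\$)=\#$ and $\val(x,y,z)=\delta(x,y,z)$.
For $\beta\ne\top$, put
\[
f((x,y,z),\beta)=(y,z,\val(\beta)),
\]
except that the value is $\top$ when $\delta(y,z,\val(\beta))$ carries the
accepting state. The other values of $f$ are irrelevant.

Given $w$, let $h=|w|+1$, $y_{-1}=y_0=\#$, and $y_i=\val(\xi_i)$ for $i\ge1$.
Until $\top$ appears, we have $\theta_i=(y_{i-2},y_{i-1},y_i)$. Since
$\xi_{i+h}=\theta_i$, it follows that
\[
y_{j+h+1}=\delta(y_{j-1},y_j,y_{j+1})\qquad(j\ge0).
\]
Now $y_0\cdots y_h=\#w\#$. So the consecutive segments of length $h+1$ of the
sequence $(y_j)_{j\ge0}$ are the successive rows computed by $\delta$, and
$\top$ appears exactly when the accepting state does. This proves the first two
assertions.

For the last one, let $M$ work on a one-way infinite tape, and let its only
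input letter act as a blank. Then $M$ accepts some word in place if and only if
it accepts when started on the blank tape, and this is undecidable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABNR}
S.~Anantharaman, C.~Bouchard, P.~Narendran, M.~Rusinowitch.
\newblock ``Unification modulo a 2-sorted Equational theory for
Cipher-Decipher Block Chaining''.
\newblock \emph{Logical Methods in Computer Science} 10(1:5):1--26, 2014.

\bibitem{Bard}
G.~V.~Bard.
\newblock ``The Vulnerability of SSL to Chosen Plaintext Attack''.
\newblock Cryptology ePrint Archive, Report 2004/111, 2004.

\bibitem{BN}
M.~Bellare, C.~Namprempre.
\newblock ``Authenticated Encryption: Relations among Notions and Analysis of
the Generic Composition Paradigm''.
\newblock In \emph{Proc.\ of ASIACRYPT 2000}, LNCS 1976, pp.~531--545,
Springer, 2000.

\bibitem{CKRT}
Y.~Chevalier, R.~K\"usters, M.~Rusinowitch, M.~Turuani.
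\newblock ``An NP Decision Procedure for Protocol Insecurity with XOR''.
\newblock In \emph{Proc.\ of LICS 2003}, pp.~261--270, 2003.

\bibitem{CR}
Y.~Chevalier, M.~Rusinowitch.
\newblock ``Combining Intruder Theories''.
\newblock In \emph{Proc.\ of ICALP 2005}, LNCS 3580, pp.~639--651, Springer,
2005.

\bibitem{TATA}
H.~Comon, M.~Dauchet, R.~Gilleron, F.~Jacquemard, D.~Lugiez, C.~L\"oding,
S.~Tison, M.~Tommasi.
\newblock \emph{Tree Automata Techniques and Applications}.
\newblock Online book, 2007.

\bibitem{CS}
H.~Comon-Lundh, V.~Shmatikov.
\newblock ``Intruder Deductions, Constraint Solving and Insecurity Decision in
Presence of Exclusive or''.
\newblock In \emph{Proc.\ of LICS 2003}, pp.~271--280, 2003.

\bibitem{CRZ}
V.~Cortier, M.~Rusinowitch, E.~Z\u{a}linescu.
\newblock ``A Resolution Strategy for Verifying Cryptographic Protocols with
CBC Encryption and Blind Signatures''.
\newblock In \emph{Proc.\ of PPDP 2005}, ACM, 2005.

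\bibitem{KR}
S.~Kremer, M.~D.~Ryan.
\newblock ``Analysing the Vulnerability of Protocols to Produce Known-pair and
Chosen-text Attacks''.
\newblock In \emph{Proc.\ of SecCo 2004}, ENTCS 128(2), 2005.

\bibitem{KT}
R.~K\"usters, T.~Truderung.
\newblock ``On the Automatic Analysis of Recursive Security Protocols with
XOR''.
\newblock In \emph{Proc.\ of STACS 2007}, LNCS 4393, pp.~646--657, Springer,
2007.

\bibitem{Lin}
H.~Lin, C.~Lynch, A.~M.~Marshall, C.~A.~Meadows, P.~Narendran,
V.~Ravishankar, B.~Rozek.
\newblock ``Algorithmic Problems in the Symbolic Approach to the Verification
of Automatically Synthesized Cryptosystems''.
\newblock In \emph{Proc.\ of FroCoS 2021}, LNCS 12941, Springer, 2021.

\bibitem{RT}
M.~Rusinowitch, M.~Turuani.
\newblock ``Protocol Insecurity with a Finite Number of Sessions and Composed
Keys is NP-complete''.
\newblock \emph{Theoretical Computer Science} 299:451--475, 2003.

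\bibitem{Schaefer}
T.~J.~Schaefer.
\newblock ``The Complexity of Satisfiability Problems''.
\newblock In \emph{Proc.\ of STOC 1978}, pp.~216--226, 1978.

\end{thebibliography}
\end{document}
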